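# Sharp Berry–Esseen bounds and Edgeworth expansions for stabilizing Poisson functionals with column-type dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring, Garin, Hirsch and Lundbye proved the Wasserstein rate $n^{\delta}|W_n|^{-1/2}$ for stabilizing Poisson pair functionals with column-type dependence. We prove the rate $|W_n|^{-1/2}$ in both the Kolmogorov and the Wasserstein distance. The result covers sums of any order, and needs only finitely many moments and polynomial stabilization, uniformly in $n$. We also prove a lower bound in terms of the skewness and, under a non-lattice condition on the add-one cost, a uniform Edgeworth expansion. The expansion gives the exact first-order asymptotics of the Kolmogorov distance. The same results hold for sum-log-sum functionals.

## 1. Introduction

For a random variable $F$ with variance $\sigma^2>0$, put $\hat F=(F-\mathbb EF)/\sigma$ and $\gamma=\mathbb E\hat F^3$. Write $d_K(F)$ and $d_W(F)$ for the Kolmogorov and Wasserstein distances between $\hat F$ and the standard normal law, whose distribution function is $\Phi$.

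### Previous results

Let $\eta$ be a marked unit-rate Poisson process in a growing box $W_n\subset\mathbb R^d$. The paper [DGHL] studies
$$\Sigma=\sum_{z\ne v}f(z,v,\eta),$$
where $f$ vanishes unless the first $k$ coordinates of $z$ and $v$ differ by at most $1$. Each point therefore interacts with a whole column, whose volume we denote by $S_n$.

Their Assumption A has two further parts. The stabilization radius exceeds $n^\varepsilon$ with probability at most $e^{-\beta n^\varepsilon}$, and all moments of the largest score are $n^{o(1)}$. Their main result, Theorem 2.1, states that for every $\delta>0$ and large $n$,
$$d_W(\Sigma)\le n^\delta\Big(\frac{|W_n|^{1/2}S_n^2}{\sigma^2}+\frac{|W_n|S_n^3}{\sigma^3}\Big).\tag{1}$$
This gives the rate $n^\delta|W_n|^{-1/2}$ when $\sigma^2\ge c|W_n|S_n^2$. Their Theorem 2.2 gives (1), with $S_n$ replaced by $1$, for sum-log-sum functionals under a stronger Assumption B. Their Section 2.6 leaves open the corresponding Kolmogorov rate, weaker tail conditions, and sums over three or more points.

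Other results give upper bounds of order $|W_n|^{-1/2}$ in two settings.

- One is sums of short-range scores [LPS, LSY, TY]. These theorems do not give that rate for scores that count a whole column.
- The other is U-statistics, where $f$ does not depend on $\eta$ [S]. For crossing numbers of the Gilbert graph, [DJ] obtains this rate in a smooth metric, and [DN] treats means and variances in heavy-tailed models.

Wasserstein lower bounds on the Poisson space, with applications to edge counts, appear in [AP]. Edgeworth expansions are classical for U-statistics of i.i.d. samples [BGZ] and for weakly dependent sums [GH].

### What is new

1. **The optimal rate** (Theorems 1 and 3). Assumption A lets the scores and radii grow like $n^{o(1)}$. We show that this growth is the only source of the factor $n^\delta$ in (1), and we settle the three open extensions just listed.
2. **A lower bound with the sharp constant** (Theorem 2(a)). For an integer-valued $\Sigma$, the usual lattice argument gives only $d_K\ge c/\sigma$, which is too small by a factor $S_n$.
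3. **An Edgeworth expansion** (Theorem 2(b)). I know of no earlier uniform expansion for general stabilizing Poisson functionals, even for ordinary sums of short-range scores.

## 2. Results

Let $\mathbb X=\mathbb R^d\times\mathbb M$, with $\mathbb M$ a Polish mark space. A *cell* is a set $(i+[0,1)^d)\times\mathbb M$ with $i\in\mathbb Z^d$. Let $\lambda$ be a diffuse measure carried by $V<\infty$ cells, each of mass at most $1$, and let $\eta$ be a Poisson process with intensity $\lambda$. Unless stated otherwise, distances are sup-norm distances between spatial components.

We write $\omega+x$ for a configuration with the point $x$ added, $D_xF(\omega)=F(\omega+x)-F(\omega)$, and $dx$ for $\lambda(dx)$. For a nonnegative array indexed by tuples of cells, let
$$\|a\|_S=\max_i\max_c\sum_{\mathbf c:\,c_i=c}a(\mathbf c).$$
For an array with one index, this is its maximum.

A *score of order $m$* is a real measurable function $f(\mathbf z,\omega)$ of a finite configuration $\omega$ and a tuple $\mathbf z\in\omega^m_{\ne}$ of distinct points. Put
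$$\Sigma=\sum_{\mathbf z\in\eta^m_\ne}f(\mathbf z,\eta).$$
As in [DGHL], a *stabilization radius* is a measurable $R(x,\omega)$ such that $f(\mathbf z,\omega+x)=f(\mathbf z,\omega)$ whenever all points of $\mathbf z\in\omega^m_\ne$ are farther than $R(x,\omega)$ from $x$.

**Definition.** A score is of *class $(j,q)$ with parameters $H>0$ and $\rho\ge1$* if there are finite $p,\tau>0$ with $\tau(1/q-1/p)>jd$ such that the following hold.

- **(M)** The array $w(\mathbf c)=\big(\mathbb E\sum_{\mathbf z\in\eta^m_\ne\cap(c_1\times\dots\times c_m)}|f(\mathbf z,\eta)|^p\big)^{1/p}$ satisfies $\|w\|_S\le H$.
- **(S)** For every cell $c$ and every $r>0$, $\int_c\mathbb P(R(x,\eta)\ge r)\,dx\le(\rho/r)^\tau$.

In the column setting, $V\asymp|W_n|$. If $\mathbb E|f(\mathbf z,\eta+\mathbf z)|^p$ is bounded, then (M) holds with $H=CS_n^{m-1}$. The definition itself requires no symmetry, positivity, stationarity or column structure.

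Constants $C$ may always depend on $d$, $m$ and the exponents. They never depend on $V$ or $H$.

**Theorem 1.** Let $f$ be of class $(2,4)$, let $\sigma^2=\operatorname{Var}\Sigma>0$, and put $M=\rho^{2d}H$. Then
$$d_K(\Sigma)\le C\frac{\sqrt VM^2}{\sigma^2},\qquad d_W(\Sigma)\le C\Big(\frac{\sqrt VM^2}{\sigma^2}+\frac{VM^3}{\sigma^3}\Big).\tag{2}$$
In particular, both distances are $O(V^{-1/2})$ if $\rho$ is bounded and $\sigma^2\ge c_0VH^2$.

Call a sequence of functionals $F_n$, with $V_n\to\infty$, *non-lattice at scale $M_n$* if for all $0<\varepsilon<A$,
$$\liminf_{n\to\infty}\ \inf_{\varepsilon\le s\le A}\ \frac1{V_n}\int\mathbb E\Big[1-\cos\frac{sD_xF_n}{M_n}\Big]dx>0.\tag{NL}$$

**Theorem 2.** Let $f$ be of class $(3,8)$ and let $\sigma^2\ge c_0VH^2$. Constants may also depend on $\rho$ and $c_0>0$.

(a) We have $|\gamma|\le CV^{-1/2}$, and
$$d_K(\Sigma)\ge\frac{|\gamma|}{6\sqrt{2\pi}}-CV^{-5/6},\qquad d_W(\Sigma)\ge\frac{|\gamma|}{6\sqrt e}-CV^{-1}.$$

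(b) Consider a sequence with $d,m,p,\tau,\rho,c_0$ fixed that is non-lattice at scale $H$. Then
$$\sup_{x\in\mathbb R}\Big|\mathbb P(\hat\Sigma\le x)-\Phi(x)-\frac\gamma6(1-x^2)\Phi'(x)\Big|=o(V^{-1/2}).\tag{3}$$
Consequently,
$$d_K(\Sigma)=\frac{|\gamma|}{6\sqrt{2\pi}}+o(V^{-1/2}).$$
In this part the variance assumption follows from (NL) for large $n$.

Some non-lattice condition is necessary, since (3) fails for the number of points.

For the sum-log-sum functional, let $g\ge0$ be a score of order $2$ with parameters $H,\rho$. Let $\alpha$ be a $\{0,1\}$-valued score of order $1$ with parameters $1,\rho$; it marks the admissible points. Put
$$G(z)=\sum_{v\in\eta-z}g(z,v,\eta),\qquad L=\sum_{z\in\eta}\alpha(z,\eta)\log^+G(z).$$
For integer-valued $g$, this is the functional of [DGHL].

**Theorem 3.** Let $h\ge2$. Suppose that $\operatorname{Var}L>0$ and that the event $\mathcal E=\{G(z)<h\text{ for some admissible }z\}$ has probability at most $V^{-12}$.

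(a) If $g$ and $\alpha$ are of class $(2,12)$, then (2) holds for $L$ with
$$M=\rho^{2d}\big(\log h+(1+\rho^{2d}H/h)^2\big).$$

(b) Suppose they are of class $(3,32)$, that $H\le C_0h$, and that $\operatorname{Var}L\ge c_0V\log^2h$. Then $d_K(L)+d_W(L)\le CV^{-1/2}$, and Theorem 2(a) holds for $L$. Expansion (3) holds along sequences that are non-lattice at scale $\log h$. Here $\rho,c_0,C_0$ are fixed and constants may depend on them.

Under exactly the hypotheses of [DGHL], we recover their bounds and add the Kolmogorov distance.

**Corollary 4.** Under Assumption A of [DGHL], (1) holds and $d_K(\Sigma)\le n^\delta|W_n|^{1/2}S_n^2/\sigma^2$ for large $n$. Under their Assumption B, both bounds hold for $L$ with $S_n$ replaced by $1$.

The models in the next theorem are defined in Section 6.

**Theorem 5.** Let $d\ge2$ and $W_n=[0,n)^d$, with $n\in\mathbb N$.

(a) The inversion count $I$ for independent uniform lifetimes satisfies
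$$\lim_{n\to\infty}n^{d/2}d_K(I)=\frac{23}{98}\sqrt{\frac{30}{7\pi}}=0.2741\ldots$$

(b) For the same lifetimes, the log tree realization number of [DGHL] has variance asymptotic to $(d-1)^2n^d\log^2n$, and $d_K\asymp d_W\asymp n^{-d/2}$.

(c) For the crossing number with i.i.d. positive radii having tail $O(r^{-a})$, where $a>8(d+2)$, we have $d_K\asymp d_W\asymp n^{-d/2}$.

(d) The inversion count of the Poisson tree has variance of order $n^{3d-2}$, satisfies $d_K+d_W=O(n^{-d/2})$, and obeys (3).

In (d) we do not determine the skewness, so we claim no matching lower bound there.

**Remark.** Corollary 2.3 of [DGHL] asserts that $(e^L-e^{\mathbb EL})/(\sigma e^{\mathbb EL})$ is asymptotically normal. This cannot hold, because that variable is at least $-1/\sigma\to0$. The correct approximation for $e^L$ is lognormal, and its Kolmogorov error is exactly $d_K(L)$.

## 3. A calculus for difference operators

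### Standard facts

We use the following from [LP, Chapters 4, 18 and 20]. The Mecke formula is
$$\mathbb E\sum_{\mathbf z\in\eta^l_\ne}\Psi(\mathbf z,\eta-\mathbf z)=\int\mathbb E\Psi(\mathbf x,\eta)\,d\mathbf x,$$
and the Poincaré inequality is $\operatorname{Var}F\le\mathbb E\int|D_xF|^2dx$.

For $u\in[0,1]$, let $P_uF(\omega)$ be the mean of $F$ after keeping each point of $\omega$ with probability $u$ and adding an independent Poisson process of intensity $(1-u)\lambda$. The operator $P_u$ preserves means and positivity, contracts every $L^q$, and satisfies $D_xP_u=uP_uD_x$. Put $\bar D_xF=\int_0^1P_uD_xF\,du$. If $F,G,DF,DG$ are square integrable, then
$$\mathbb E[FG]-\mathbb EF\,\mathbb EG=\mathbb E\int D_xF\,\bar D_xG\,dx.\tag{4}$$
This extends bilinearly to complex functionals.

### Adding points and summing over points

The next lemma is the reason that (M) and (S) need not be assumed with additional points inserted.

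**Lemma 6.** Let $t$ range over a measure space of mass at most $1$, and let $\mathbf x$ range over a product $\mathbf c$ of $l$ cells. Take norms over $\mathbb P$ and all free variables. For $1\le q<q'$,
$$\|\Psi(t,\eta+\mathbf x)\|_q\le C\|\Psi(t,\eta)\|_{q'},\tag{5}$$
$$\Big\|\sum_{\mathbf z\in\eta^l_\ne\cap\mathbf c}\Psi(t,\mathbf z,\eta-\mathbf z)\Big\|_q\le C\|\Psi(t,\mathbf x,\eta)\|_{q'}.\tag{6}$$

*Proof.* Each moment of $N=\#(\eta^l_\ne\cap\mathbf c)$ is bounded uniformly in $\mathbf c$. By Mecke's formula, the $q$th power of the left side of (5) is $\int\mathbb E[N|\Psi(t,\eta)|^q]\,dt$, and Hölder's inequality applies. The sum in (6) is at most $N^{1-1/q'}(\sum|\Psi|^{q'})^{1/q'}$ in modulus. Apply Hölder's inequality and then Mecke's formula. ∎

In particular, adding points preserves null sets, so functionals need only be defined almost everywhere.

### A norm on fields

A *field* is a complex measurable function $X(x,\omega)$; for example, $DF$ is a field. Define
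$$a_i(c_0,\dots,c_i)=\Big(\int_{c_0\times\dots\times c_i}\mathbb E|D_{x_1}\cdots D_{x_i}X(x_0,\eta)|^q\,dx_0\cdots dx_i\Big)^{1/q},$$
$$[X]_{j,q}=\max_{0\le i\le j}\|a_i\|_S.$$
This is nondecreasing in $j$, and also in $q$ because cells have mass at most $1$. The Poincaré inequality gives
$$\|F-\mathbb EF\|_2\le\sqrt V\,[DF]_{0,2}.\tag{7}$$

**Lemma 7.** Let all exponents be at least $1$, and let $j\ge1$ in (ii), (iv) and (v).

(i) If $1/q=1/q_1+1/q_2$, then $[XY]_{j,q}\le C[X]_{j,q_1}[Y]_{j,q_2}$.

(ii) Let $X$ be real and $\chi\in C^j(\mathbb R;\mathbb C)$, with $|\chi(0)|,|\chi'|,\dots,|\chi^{(j)}|\le B$. Then $[\chi(X)]_{j,q}\le CB(1+[X]_{j,jq})^j$.

(iii) $[\bar DF]_{j,q}\le[DF]_{j,q}$.

(iv) If $F=\int X(x,\eta)\,dx$, then $\|F\|_q\le V[X]_{0,q}$ and $[DF]_{j-1,q}\le[X]_{j,q}$.

(v) If $F=\sum_{z\in\eta}X(z,\eta-z)$ and $q<q'$, then $\|F\|_q\le CV[X]_{0,q'}$ and $[DF]_{j-1,q}\le C[X]_{j,q'}$.

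*Proof.* If two arrays share the index $c_0$, and possibly others, then
$$\|ab\|_S\le\|a\|_S\|b\|_S.\tag{8}$$
Indeed, suppose the fixed index belongs to $a$. Summing over the indices that occur only in $b$ costs at most $\|b\|_S$, and the remaining sum costs at most $\|a\|_S$.

Write $D_J=\prod_{i\in J}D_{x_i}$. Then $X(x_0,\omega+\sum_{i\in I}x_i)=\sum_{J\subset I}D_JX$. Möbius inversion gives
$$D_I(XY)=\sum_{J\cup K=I}D_JX\,D_KY.$$
Hölder's inequality and (8) prove (i).

For (ii), put $u(s)=\sum_{J\subset I}D_JX\prod_{i\in J}s_i$ for $s\in[0,1]^I$. Then $D_I\chi(X)=\int\partial_I(\chi\circ u)\,ds$. For $I\ne\emptyset$, the chain rule gives
$$|D_I\chi(X)|\le B\sum_{\mathcal P}\prod_{K\in\mathcal P}\ \sum_{K\subset J\subset I}|D_JX|,$$
where $\mathcal P$ runs over the partitions of $I$. Each resulting product has at most $j$ factors, whose index sets cover $I$. Apply Hölder's inequality and (8). For $I=\emptyset$, use $|\chi(X)|\le B(1+|X|)$.

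Part (iii) follows from the commutation and contraction properties of $P_u$. For (iv), split the integral into cells and use the Minkowski and Hölder inequalities.

For (v), induction gives
$$D_IF=\sum_{i\in I}D_{I\setminus\{i\}}X(x_i,\eta)+\sum_{z\in\eta}(D_IX)(z,\eta-z).$$
Split the last sum into cells and apply (6). ∎

### Stabilization controls the norm

**Proposition 8.** Let $f$ be of class $(j,q)$, with $j,q\ge1$, and put
$$X(z,\omega)=\sum_{\mathbf v\in\omega^{m-1}_\ne}f(z,\mathbf v,\omega+z).$$
Then $[X]_{j,q}\le C\rho^{jd}H$. Moreover, $\Sigma\in L^q$ and $[D\Sigma]_{j-1,q}\le C\rho^{jd}H$.

*Proof.* Choose $p'<p$ and $\tau'<\tau$ with $\beta:=\tau'(1/q-1/p')>jd$. For cells $\mathbf b=(b_1,\dots,b_m)$ and $z\in b_1$, let $Y_{\mathbf b}(z,\omega)$ be the part of the sum $X(z,\omega)$ with $\mathbf v\in b_2\times\dots\times b_m$.

Let $0\le i\le j$, and let $x_l$ range over a cell $c_l$ for $1\le l\le i$. Applying (6) and then (5), through an exponent between $p'$ and $p$, gives
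$$\|D_{x_1}\cdots D_{x_i}Y_{\mathbf b}\|_{p'}\le Cw(\mathbf b).\tag{9}$$

Let $r_l$ be the distance from $c_l$ to $b_1\cup\dots\cup b_m$. Suppose that $r_1$ is the largest of these and is positive. Then $x_1$ lies in none of the cells $b_s$. Hence $D_{x_1}Y_{\mathbf b}(z,\omega)=0$ unless $R(x_1,\omega+z)\ge r_1$. The difference in (9) therefore vanishes outside
$$\bigcup_{J\subset\{2,\dots,i\}}\Big\{R\Big(x_1,\eta+z+\sum_{l\in J}x_l\Big)\ge r_1\Big\}.$$
By (S) and (5), this set has measure at most $C(1+r_1/\rho)^{-\tau'}$.

Put $\psi(c,b)=(1+\operatorname{dist}(c,b)/\rho)^{-\beta/j}$. Hölder's inequality gives
$$\|D_{x_1}\cdots D_{x_i}Y_{\mathbf b}\|_q\le Cw(\mathbf b)(1+r_1/\rho)^{-\beta}\le Cw(\mathbf b)\prod_{l=1}^i\sum_{s=1}^m\psi(c_l,b_s).$$
By (9), the last bound also holds if $i=0$ or all $r_l$ vanish. Since $\beta/j>d$, the row and column sums of $\psi$ are at most $C\rho^d$.

With $b_1$ fixed, summing over all other indices gives at most $C\rho^{id}H$. With $c_1$ fixed, it gives at most
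$$C\rho^{(i-1)d}\sum_{s=1}^m\sum_{\mathbf b}w(\mathbf b)\psi(c_1,b_s)\le C\rho^{id}H.$$
This proves the bound on $X$. The inequality defining the class is strict, so the bound also holds for some $q'>q$. Since $\Sigma=\sum_zX(z,\eta-z)$, Lemma 7(v) completes the proof. ∎

## 4. The characteristic function

The following two estimates hold for arbitrary Poisson functionals. The first uses Tikhomirov's differential-equation method [Ti] and an iteration of (4), as in the cumulant formulas of [NP]. The second uses integration by parts against the total number of points.

**Proposition 9.** Let $F\in L^4$ be real, with $\mathbb EF=0$, $\operatorname{Var}F=V$ and $[DF]_{2,8}\le K$. Put
$$\varphi(t)=\mathbb Ee^{it\hat F},\qquad\theta(s)=\frac1V\int\mathbb E[1-\cos(sD_xF)]\,dx.$$
There are $C,s_0>0$, depending only on $K$, such that $|\gamma|\le CV^{-1/2}$ and
$$\Big|\varphi(t)-e^{-t^2/2}\Big(1-\frac{i\gamma t^3}6\Big)\Big|\le\frac{C|t|}V\qquad(|t|\le s_0\sqrt V),\tag{10}$$
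$$\theta(s)^2\,|\varphi(s\sqrt V)|\le\frac{C(1+s^2)}V\qquad(s\in\mathbb R).\tag{11}$$

*Proof.* Write $\psi(s)=\mathbb Ee^{isF}$.

**Step 1: a differential equation.** For $|s|\le1$, define the field $e_s=(e^{isDF}-1)/(is)$, with $e_0=DF$. Then $De^{isF}=is\,e^{isF}e_s$. Put
$$A_s=\int e_s\,\bar DF\,d\lambda,\qquad B_s=\int e_s\,\bar DA_s\,d\lambda.$$
Lemma 7(ii) gives $[e_s]_{2,4}+[e_s]_{1,8}\le C$. Parts (i), (iii) and (iv) then give, in turn,
$$[e_s\bar DF]_{2,8/3}\le C,\qquad[DA_s]_{1,8/3}\le C,\qquad[e_s\bar DA_s]_{1,2}\le C.$$
Hence $|\mathbb EB_s|\le CV$ and, by (7), $\|B_s-\mathbb EB_s\|_2\le C\sqrt V$. Applying (4) twice,
$$\psi'(s)=i\,\mathbb E[Fe^{isF}]=-s\,\mathbb E[A_se^{isF}]=-s\big(\mathbb EA_s\,\psi(s)+is\,\mathbb E[B_se^{isF}]\big).$$
With $a(s)=(\mathbb EA_s+is\,\mathbb EB_s)/V$, this becomes
$$\psi'(s)=-Vs\,a(s)\psi(s)+r(s),\qquad|r(s)|\le Cs^2\sqrt V.\tag{12}$$

**Step 2: the coefficient.** By (4), $\mathbb EA_0=V$. Since $|e_s-DF-\frac{is}2(DF)^2|\le s^2|DF|^3/6$,
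$$\mathbb EA_s=V+\frac{is}2\,\mathbb E\int(DF)^2\bar DF\,d\lambda+O(s^2V).$$
The function $u\mapsto(e^{isu}-1)/(is)-u$ has derivative bounded by $|su|$. Therefore
$$|e_s-e_0|\le|s|(DF)^2,\qquad|D_y(e_s-e_0)(x)|\le|s|\,|D_yD_xF|\,\big(|D_xF|+|D_yD_xF|\big).$$
By (8), $[e_s-e_0]_{1,4}\le C|s|$, and so $[D(A_s-A_0)]_{0,8/3}\le C|s|$. The identity
$$B_s-B_0=\int(e_s-e_0)\bar DA_s\,d\lambda+\int e_0\,\bar D(A_s-A_0)\,d\lambda$$
now shows that $\mathbb EB_s=\mathbb EB_0+O(|s|V)$.

Next apply (4) to $F^2$ and $F$, using $D(F^2)=2F\,DF+(DF)^2$. This gives
$$\mathbb EF^3=2\operatorname{Cov}(F,A_0)+\mathbb E\int(DF)^2\bar DF\,d\lambda,\qquad\operatorname{Cov}(F,A_0)=\mathbb EB_0.\tag{13}$$
In particular,
$$|\mathbb EF^3|\le CV,\tag{14}$$
so $|\gamma|\le CV^{-1/2}$. Neither (13) nor (14) uses the normalization of the variance. Combining these estimates,
$$a(s)=1+\frac{is\,\mathbb EF^3}{2V}+O(s^2).$$

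**Step 3: proof of (10).** Choose $s_0\le1$ so that $|a-1|\le1/2$ on $[-s_0,s_0]$. Put $\Lambda(s)=V\int_0^su\,a(u)\,du$. For $0\le s\le s_0$, solving (12) gives
$$|\psi(s)-e^{-\Lambda(s)}|\le C\sqrt V\int_0^su^2e^{-V(s^2-u^2)/4}du\le\frac{Cs}{\sqrt V}.$$
Set $t=s\sqrt V$ and $\zeta=\Lambda(s)-t^2/2$. Then
$$\zeta=\frac{i\gamma t^3}6+O(t^4/V),\qquad|\zeta|\le\min\{t^2/4,\ Ct^3/\sqrt V\}.$$
Since $|e^{-\zeta}-1+\zeta|\le|\zeta|^2e^{|\zeta|}$, the left side of (10) is at most
$$\frac CV\big(t+(t^4+t^6)e^{-t^2/4}\big)\le\frac{Ct}V.$$
Negative $t$ follow by conjugation.

**Step 4: proof of (11).** Let $U=\eta(\mathbb X)-\lambda(\mathbb X)$. Since $\bar DU=1$, (4) gives $\mathbb E[UG]=\mathbb E\int D_xG\,dx$. Put
$$T=\int(e^{isD_xF}-1)\,dx,\qquad\mu=\mathbb ET,\qquad Z=U-T+\mu.$$
Taking $G=e^{isF}$ gives $\mathbb E[Ue^{isF}]=\mathbb E[Te^{isF}]$, that is,
$$\mathbb E[Ze^{isF}]=\mu\psi(s).$$
Taking $G=Ze^{isF}$ gives
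$$\mathbb E[UZe^{isF}]=\mathbb E[TZe^{isF}]+\mathbb E\Big[e^{isF}\int e^{isD_xF}D_xZ\,dx\Big].$$
Since $U-T=Z-\mu$, these two identities yield
$$\mu^2\psi(s)=\mathbb E[Z^2e^{isF}]-\mathbb E\Big[e^{isF}\int e^{isD_xF}D_xZ\,dx\Big].$$
We have $|D_yT|\le|s|\int|D_yD_xF|\,dx$, so $[DZ]_{0,2}\le1+K|s|$. Also $\mathbb EZ=0$. By (7), the right side is at most $C(1+s^2)V$ in modulus. Finally, $|\mu|\ge|\operatorname{Re}\mu|=V\theta(s)$. ∎

## 5. Proofs of the general theorems

### Proof of Theorem 1

We use Trauthwein's second-order Poincaré inequality [T, Theorem 3.4, with $p=q=2$], which refines [LPS]. Let $F$ and $DF$ be square integrable. Put $u(x)=\|D_xF\|_{L^4(\mathbb P)}$ and $v=v(x,y)=\|D_xD_yF\|_{L^4(\mathbb P)}$. The inequality states that, with an absolute constant $C$,
$$d_K(F)\le C\sigma^{-2}\sqrt J,\qquad d_W(F)\le C\sigma^{-2}\sqrt J+2\sigma^{-3}\int u^3\,d\lambda,$$
where
$$J=\int\Big(\int\big(u(y)v+v^2\big)dy\Big)^2dx+\int u^4\,d\lambda+\iint\big(v^4+v^2u(x)^2+v\,u(x)u(y)^2\big)\,dx\,dy.$$

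Suppose $[DF]_{1,4}\le M$. Then $a_0(c)=\|u\|_{L^4(c)}$ and $a_1(c,c')=\|v\|_{L^4(c\times c')}$ satisfy $a_0\le M$ and $\sum_{c'}a_1(c,c')\le M$. The inner integral in the first term of $J$ has $L^2(c)$-norm at most
$$\sum_{c'}\big(a_0(c')+a_1(c,c')\big)a_1(c,c')\le2M^2.$$
The contribution of $c\times c'$ to the last term is at most $3M^3a_1(c,c')$. Thus $J\le8VM^4$ and $\int u^3\,d\lambda\le VM^3$.

So (2) holds for every $F\in L^2$ with $[DF]_{1,4}\le M$. Proposition 8 completes the proof. ∎

### Proof of Theorem 2

By Proposition 8 and the variance assumption, Proposition 9 applies to $F=\sqrt V\hat\Sigma$ with $K$ bounded.

(a) The sine function is $1$-Lipschitz, so $d_W\ge|\operatorname{Im}\varphi(1)|$. Now use (10). Bounded values of $V$ are absorbed in the constant.

For $d_K$, let $\mathcal N$ be an independent standard normal variable and put $\varepsilon=V^{-1/6}$. Convolution does not increase the Kolmogorov distance. By Fourier inversion,
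$$d_K\ge\Big|\mathbb P(\hat\Sigma+\varepsilon\mathcal N\le0)-\frac12\Big|=\frac1\pi\Big|\int_0^\infty\operatorname{Im}\varphi(t)\,e^{-\varepsilon^2t^2/2}\,\frac{dt}t\Big|.$$
Insert (10). The range $t>s_0\sqrt V$ contributes less than any power of $V$. The right side therefore equals
$$\frac{|\gamma|}{6\sqrt{2\pi}}(1+\varepsilon^2)^{-3/2}+O\Big(\frac1{\varepsilon V}\Big)=\frac{|\gamma|}{6\sqrt{2\pi}}+O(V^{-5/6}).$$

(b) Let $Q(x)=\Phi(x)+\frac\gamma6(1-x^2)\Phi'(x)$. The Fourier transform of $Q'$ is $\varphi_0(t)=e^{-t^2/2}(1-i\gamma t^3/6)$. Esseen's smoothing inequality [F, XVI.3] states that
$$\sup_x|\mathbb P(\hat\Sigma\le x)-Q(x)|\le\frac1\pi\int_{-T}^T\frac{|\varphi(t)-\varphi_0(t)|}{|t|}\,dt+\frac{24\|Q'\|_\infty}{\pi T}.$$
Fix $0<\varepsilon<s_0<A$ and take $T=A\sqrt V$. By (10), the range $|t|\le\varepsilon\sqrt V$ contributes at most $C\varepsilon/\sqrt V$.

By (7) and the variance assumption, $\sigma/(\sqrt VH)$ stays between two positive constants. So (NL) bounds $\theta$ below on $[\varepsilon,A]$ for large $n$. By (11) and the decay of $\varphi_0$, the rest of the integral is $O_{\varepsilon,A}(1/V)$. Hence
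$$\limsup_{n\to\infty}\ \sqrt V\sup_x|\mathbb P(\hat\Sigma\le x)-Q(x)|\le C(\varepsilon+1/A).$$
Letting $\varepsilon\to0$ and $A\to\infty$ proves (3). The formula for $d_K$ follows because $\sup_x|(1-x^2)\Phi'(x)|=(2\pi)^{-1/2}$.

It remains to derive the variance bound from (NL). We use a reverse Poincaré inequality of the type in [ST]. Let $v_k$ be the variance of the $k$th chaos component of $\Sigma$. The Fock space identity [LP, Chapter 18] gives
$$\sigma^2=\sum_kv_k,\qquad\mathbb E\int(D_x\Sigma)^2dx=\sum_kkv_k,\qquad\mathbb E\iint(D_xD_y\Sigma)^2dx\,dy=\sum_kk(k-1)v_k.$$
By the Cauchy–Schwarz inequality and Proposition 8,
$$\Big(\sum_kkv_k\Big)^2\le\sigma^2\sum_kk^2v_k\le C\sigma^2VH^2.$$
Since $1-\cos u\le u^2/2$, (NL) gives $\sum_kkv_k\ge cVH^2$. Thus $\sigma^2\ge cVH^2$. ∎

### Proof of Theorem 3

Fix a smooth function $\chi$ that vanishes on $(-\infty,0]$ and equals $\log$ on $[1,\infty)$. Put
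$$N=\sum_z\alpha(z,\eta),\qquad L'=\sum_z\alpha(z,\eta)\chi(G(z)/h),\qquad L_*=N\log h+L'.$$

Let $(j,q)=(2,4)$ in case (a) and $(j,q)=(3,8)$ in case (b). Both scores are of class $(j,r)$ with $r=(j+1)q'$, for some $q'>q$. Apply Proposition 8 to each of them. Then apply Lemma 7(ii), Lemma 7(i) with $1/q'=1/r+j/r$, and Lemma 7(v). The result is that $N,L'\in L^q$ and
$$[DN]_{j-1,q}\le C\rho^{jd},\qquad[DL']_{j-1,q}\le C\rho^{jd}(1+\rho^{jd}H/h)^j.\tag{15}$$
The proofs of Theorems 1 and 2 used the scores only through such bounds, so they apply to $L_*$.

We now pass from $L_*$ to $L$. We have $|L-L_*|\le C\eta(\mathbb X)\mathbf 1_{\mathcal E}\log h$. By Hölder's inequality,
$$\|L-L_*\|_3\le CV\,\mathbb P(\mathcal E)^{1/4}\log h\le CV^{-2}\log h.$$
Put $\sigma^2=\operatorname{Var}L$ and $\delta=\|L-L_*\|_3/\sigma$. The means of $L$ and $L_*$ differ by at most $\delta\sigma$, and so do their standard deviations. If $\delta\le1/2$, it follows that:

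- off $\mathcal E$, $\hat L=(1+O(\delta))\hat L_*+O(\delta)$, with deterministic coefficients;
- $\|\hat L-\hat L_*\|_k\le C\delta(1+\|\hat L_*\|_k)$ for $k=2,3$.

Thus $d_K$ and $d_W$ change by $O(\delta+\mathbb P(\mathcal E))$.

In case (a), we may assume $\sigma\ge M$, since otherwise (2) is trivial. Then $\delta\le CV^{-2}$. By (7), $\sigma^2\le CVM^2$, so $\sqrt VM^2/\sigma^2\ge cV^{-1/2}$. This absorbs both the extra error and the case of bounded $V$.

In case (b), the upper bound follows from (a). Moreover $\delta\le CV^{-5/2}$, and $\|\hat L_*\|_3\le C\sqrt V$ by Lemma 7(v). So the skewness, and with it the left side of (3), changes by $O(1/V)$. By Mecke's formula, the quantity in (NL) changes by at most
$$2\mathbb P(\mathcal E)+2V^{-1}\mathbb E[\eta(\mathbb X)\mathbf 1_{\mathcal E}]\to0.$$
This proves (b). ∎

### Proof of Corollary 4

Fix large $p,\tau$ and a small $\varepsilon>0$. Assumption A(iii) and the Cauchy–Schwarz inequality give $w\le Cn^\varepsilon$. By column locality, (M) holds with $H=Cn^\varepsilon S_n$.

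The radius is bounded by a power of $n$, and it exceeds $n^\varepsilon$ with probability at most $e^{-\beta n^\varepsilon}$. Hence (S) holds with $\rho=2n^\varepsilon$ for large $n$. Now apply Theorem 1.

Under Assumption B, let $\alpha$ be the indicator of their admissible set $\mathcal A_n^+$, and let $h=\beta_3S_n$ be their concentration threshold. Their exceptional event is phrased in terms of points that are admissible after one insertion. By B(i), outside an event of superpolynomially small probability, each admissible point remains admissible after an insertion at one of two opposite corners of $W_n$. So B(ii) gives $\mathbb P(\mathcal E)\le V^{-12}$ for large $n$. Theorem 3(a) applies with $M\le n^{C\varepsilon}$. ∎

## 6. Proof of Theorem 5

Throughout, the spatial intensity is Lebesgue measure on $[0,n)^d$, so $V=n^d$. We write $\kappa_3$ for the third central moment.

### (a) Independent lifetimes

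A point $x$ with first coordinate $t$ and a uniform mark $\ell\in[0,1]$ carries the bar $[t,t+\ell]$. Let $k(x,y)$ indicate that one of the two bars lies in the interior of the other. The inversion count is $I=\frac12\sum_{z\ne v}k(z,v)$. Put $H=n^{d-1}$. The score is of every class, with parameters $CH$ and $1$.

The variable $D_xI$ is Poisson with mean $\mu(x)=\int k(x,y)\,dy\le H$. For $1\le t\le n-1$, we have $\mu(x)=Hu(\ell)$, where
$$u(\ell)=\int_0^1|\ell-\ell'|\,d\ell'=\tfrac14+(\ell-\tfrac12)^2.$$
The quantity in (NL), at scale $H$, therefore converges locally uniformly to $\int_0^1(1-\cos(su(\ell)))\,d\ell$. This is positive for $s>0$, so (NL) holds.

Write $\xi_x=D_xI-\mu(x)$. Since $P_r\xi_x=r\xi_x$, we have $\bar D_xI=\mu(x)+\xi_x/2$. Thus
$$A_0=\int\big(\mu^2+\tfrac32\mu\xi+\tfrac12\xi^2\big)d\lambda,\qquad\sigma^2=\mathbb EA_0=\int\big(\mu^2+\tfrac12\mu\big)d\lambda.$$
By (4),
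$$\operatorname{Cov}(I,\xi_x)=\int k(x,y)\mu(y)\,dy,\qquad\operatorname{Cov}(I,\xi_x^2)=\int k(x,y)\big(\mu(y)+\mathbb E\xi_x\xi_y\big)dy=O(H^2).$$
Hence (13) gives
$$\kappa_3=\int\mu^3\,d\lambda+3\iint\mu(x)k(x,y)\mu(y)\,dx\,dy+O(VH^2).$$
Direct integration gives
$$\int_0^1u^2=\frac7{60},\qquad\int_0^1u^3=\frac3{70},\qquad\iint u(\ell)u(\ell')|\ell-\ell'|\,d\ell\,d\ell'=\frac{17}{420}.$$
So $\sigma^2\sim\frac7{60}VH^2$ and $\kappa_3\sim\frac{23}{140}VH^3$. Therefore $\sqrt V\gamma\to\frac{23}{140}(60/7)^{3/2}$, and Theorem 2(b) gives the stated limit.

### (b) The log tree realization number

Here $g=k$, and $\alpha$ is the indicator of $[n^b,n-n^b]^d$ for a fixed $b\in(0,1)$. An admissible point added to $\eta$ has a Poisson number of partners, with mean at least $H/4$. With $h=H/8$, Mecke's formula gives $\mathbb P(\mathcal E)\le Ve^{-cH}$.

In the decomposition $L_*=N\log h+L'$, the variable $N$ is Poisson with mean asymptotic to $V$. By (7) and (15), $\operatorname{Var}L'\le CV$. Hence $\sigma^2\sim V\log^2h$.

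By (14) and (15), the cubic polynomial $s\mapsto\kappa_3(N+sL')$ is bounded by $CV$ on $[-1,1]$. Its coefficients are therefore $O(V)$. Taking $s=1/\log h$ gives $\kappa_3(L_*)\sim V\log^3h$. Thus $\sqrt V\gamma\to1$ for $L_*$, and hence for $L$. Theorem 3(b) completes the proof.

### (c) Crossing numbers

Join two points if their Euclidean distance is at most the minimum of their radii. The proof is the same for the maximum. Let $F$ count the pairs of vertex-disjoint edges whose projections onto the first two coordinates cross. Unlike [DGHL], we keep edges with long projections.

The score has order $4$, and $R=0$. Let $r_{12}$ be the distance between $c_1$ and $c_2$, and define $r_{34}$ likewise. Then
$$w(\mathbf c)\le C(1+r_{12})^{-a/p}(1+r_{34})^{-a/p}.$$
Given $c_1$ and the two offsets $c_2-c_1$ and $c_4-c_3$, at most $Cn^{d-2}(1+r_{12})^2(1+r_{34})^2$ choices of $c_3$ permit a crossing. Choose $p>8$ with $a/p>d+2$. Summing over the offsets, and using symmetry for the other indices, shows that the score is of class $(3,8)$ with $H=Cn^{d-2}$.

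Divide the window into sufficiently small cubes of fixed size. Each ordered pair of cubes with the same projection contributes a fixed positive amount to $\mathbb EF$. Hence $\mathbb EF\ge cn^{2d-2}$.

Put $\mu(x)=\mathbb ED_xF$. Mecke's formula gives $\int\mu\,d\lambda=4\mathbb EF\ge cVH$. The first chaos component has variance $\int\mu^2d\lambda$, so $\sigma^2\ge cVH^2$.

All first and second differences of $F$ are nonnegative. So $(D_xF)^2$, $\bar D_xF$ and $A_0$ are increasing functionals. By (4), increasing functionals are nonnegatively correlated. Now (13) and Jensen's inequality give
$$\kappa_3\ge\int\mathbb E(D_xF)^2\;\mathbb E\bar D_xF\,dx\ge\int\mu^3\,d\lambda\ge cVH^3.$$
With (7), this gives $\gamma\ge cV^{-1/2}$. Theorems 1 and 2(a) complete the proof.

### (d) Poisson trees

Write $z=(t_z,z')$ with $z'\in\mathbb R^{d-1}$. In $\mathbb R^{d-1}$ we use Euclidean distance, and $\nu$ denotes the volume of the unit ball.

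The *parent* of $z$ is the earliest later point $v$ with $|v'-z'|\le1$, if there is one. A leaf $z$ *dies* at its first ancestor $v$ that has a descendant older than $z$. Its bar is $[t_z,t_v]$, and only bars of length less than $1$ are retained. Let $I$ count the nested pairs of retained bars. With $H=n^{d-1}$, condition (M) holds with parameter $CH$ for every $p$.

**Stabilization.** Adding $x$ changes only edges whose endpoints lie in the set $\mathcal K$ consisting of $x$, its parent, its children, and their former parents. Every $y\in\mathcal K$ satisfies $|y'-x'|\le2$.

Let $r\ge2$ be an integer, and partition $[0,n)^{d-1}$ into cubes of side $1/d$. With probability at least $1-Ce^{-cr}$, every cube within distance $2$ of $x'$ receives a point during each of the intervals $(t_x-r,t_x)$ and $(t_x,t_x+r)$ that is contained in $[0,n)$. On this event, $\mathcal K$ lies within distance $r$ of $x$.

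For $z\in\eta$, let $\Gamma$ be the component of $z$ in the forest of $\eta$ restricted to the times $[t_z,t_z+1)$. The edges incident to $\Gamma$ determine whether $z$ is a leaf. They also determine which of its ancestors in this time window have a descendant older than $z$. So the retained bar of $z$ can appear, disappear or change only if $\Gamma$ meets $\mathcal K$.

In that case, a point of $\mathcal K$ is joined to $z$ by an ascending path followed by a descending path, each of duration less than $1$. If $z$ is farther than $3r$ from $x$, these paths contain a time-monotone chain of $r$ steps with an endpoint within distance $2r$ of $x$. By Mecke's formula, the expected number of such chains is at most $2(4r)^d\nu^r/r!$. Hence
$$\mathbb P(R(x,\eta)>3r)\le Ce^{-cr}$$
uniformly in $x$ and $n$. The score is therefore of every class, with $\rho$ bounded.

**Inserting one bar without changing the others.** Fix a unit vector $e\in\mathbb R^{d-1}$. Fix points $y_1,\dots,y_J\in B(0,0.8)$ whose $0.9$-neighbourhoods cover $B(0,1.1)$. Below, "near" means within distance $0.01$.

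Call $(t,y)$ *primed* if the points of $\eta$ in $[t-1,t)\times B(y,3)$, in temporal order, are exactly $J+3$ points near
$$y+y_1,\ \dots,\ y+y_J,\quad y,\quad y+0.6e,\quad y+1.2e.$$
Away from the boundary, this event has a fixed positive probability. Call the last of these points $u$.

Suppose the next two points in the cylinder over $B(y,3)$ are $x$, near $y$, and then $v$, near $y+0.6e$. Every earlier point within spatial distance $1$ of $x'$ has a later priming point within distance $1$; note that $|u'-x'|>1$. So $x$ is a leaf.

Both $u$ and $x$ have parent $v$, and $u$ is older than $x$. Hence $x$ has the bar $[t_x,t_v]$. Its presence does not change the oldest descendant of any other point, nor whether that point is a leaf. So it changes no other bar.

**The non-lattice condition.** Let $0<\delta\le b\le1/10$, to be chosen below. Take $t\in[2,n-2]$ and $y\in[3,n-3]^{d-1}$. Let $\mathcal G$ be the event that $(t,y)$ is primed and that $[t,t+1]\times B(y,3)$ contains exactly one point $v$, which is near $y+0.6e$ and has $t_v\in(t+b,t+2b)$. Then $\mathbb P(\mathcal G)=c_1b$, with $c_1=c_1(d)>0$.

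Put $x=(t,y)$ and $\tilde x=(t+\delta,y)$. On $\mathcal G$, adding either point creates one bar, ending at $t_v$, and changes no other bar. Therefore
$$D_{\tilde x}I-D_xI=N_+-N_-,$$
where $N_+$ and $N_-$ count the retained bars born in $(t,t+\delta)$ that die after and before $t_v$, respectively. Outside an event whose probability tends to $0$ uniformly in $(t,y)$, the following three bounds hold on $\mathcal G$.

1. $N_+\le2\delta H$. Indeed, the number of points with times in $(t,t+\delta)$ is Poisson with mean $\delta H$.

2. $N_+\ge2c_2\delta H$, with $c_2=c_2(d)>0$. To see this, let $y^*$ run through a grid of spacing $7$ in $[3,n-3]^{d-1}$. Require that $(t,y^*)$ is primed and that $[t,t+1]\times B(y^*,3)$ contains exactly two points: one near $y^*$ with time in $(t,t+\delta)$, and one near $y^*+0.6e$ with time in $(t+\frac12,t+1)$. These events are independent and have probability $c\delta$. Each contributes a bar to $N_+$.

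3. $N_-\le3\nu b\delta H$. Indeed, $N_-$ is at most the number of pairs of distinct points $z,w$ with $t_z\in(t,t+\delta)$, $t_w\in(t,t+2b)$ and $|z'-w'|\le1$. This number has mean at most $2\nu b\delta H$, and variance $O(H)$ by the Poincaré inequality.

Fix $b$ with $3\nu b\le c_2$. Given $0<\varepsilon<A$, put $\delta=\min(b,1/A)$. With probability at least $c_1b-o(1)$,
$$c_2\delta\varepsilon\le\frac{s(D_{\tilde x}I-D_xI)}H\le2\qquad\text{for all }s\in[\varepsilon,A].$$
On this event, at least one of $sD_xI/H$ and $sD_{\tilde x}I/H$ is at distance at least $c_2\delta\varepsilon/2$ from $2\pi\mathbb Z$. Integrating over $(t,y)$ proves (NL) at scale $H$.

Theorem 2(b) now gives $\sigma^2\ge cVH^2$ and the expansion (3). Inequality (7) gives the matching upper bound on the variance, and Theorem 1 gives the rate. ∎

## References

[AP] E. Azmoodeh and G. Peccati, *Optimal Berry–Esseen bounds on the Poisson space*, preprint, 2015.

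[BGZ] P. J. Bickel, F. Götze and W. R. van Zwet, *The Edgeworth expansion for U-statistics of degree two*, Ann. Statist. 14 (1986).

[DGHL] H. Döring, A. Garin, C. Hirsch and N. N. Lundbye, *Normal approximation of stabilizing Poisson pair functionals with column-type dependence*, arXiv:2512.20546.

[DJ] H. Döring and L. de Jonge, *Limit theorems for the number of crossings and stress in projections of the random geometric graph*, arXiv:2408.03218.

[DN] H. Döring and K. Nagy, *Planarity and number of crossings in general models of random geometric graphs*, arXiv:2609.08395.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[GH] F. Götze and C. Hipp, *Asymptotic expansions for sums of weakly dependent random vectors*, Z. Wahrsch. Verw. Gebiete 64 (1983).

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2018.

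[LPS] G. Last, G. Peccati and M. Schulte, *Normal approximation on Poisson spaces: Mehler's formula, second order Poincaré inequalities and stabilization*, Probab. Theory Related Fields 165 (2016).

[LSY] R. Lachièze-Rey, M. Schulte and J. E. Yukich, *Normal approximation for stabilizing functionals*, Ann. Appl. Probab. 29 (2019).

[NP] I. Nourdin and G. Peccati, *Cumulants on the Wiener space*, J. Funct. Anal. 258 (2010).

[S] M. Schulte, *Normal approximation of Poisson functionals in Kolmogorov distance*, J. Theoret. Probab. 29 (2016).

[ST] M. Schulte and V. Trapp, *Lower bounds for variances of Poisson functionals*, Electron. J. Probab. 29 (2024).

[T] T. Trauthwein, *Quantitative CLTs on the Poisson space via Skorohod estimates and p-Poincaré inequalities*, Ann. Appl. Probab. (2025); arXiv:2212.03782.

[Ti] A. N. Tikhomirov, *On the convergence rate in the central limit theorem for weakly dependent random variables*, Theory Probab. Appl. 25 (1980).

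[TY] T. Trauthwein and J. E. Yukich, *Second-order Poincaré inequalities and localization on the Poisson space*, arXiv:2605.23292.
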